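# A short proof of Birkhoff's conjecture in Hill's lunar problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Salomão proved that, at every subcritical energy of Hill's lunar problem, the retrograde orbit bounds a disk-like global surface of section. The hard step is the strict convexity of the regularized energy surface, which they verify by a long computation. We write this surface as $|W|=f$, with $W$ vector-valued and $f$ radial, and show by one elementary inequality that $|W|-f$ is a convex function. The argument treats all energies at once, including the critical one.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Hill's lunar problem has the Hamiltonian
$$H(q,p)=\tfrac12|p+iq|^2-\frac3{|q|}-\tfrac32q_1^2,$$
whose only critical value is $E_c=-9/2$. For $E<E_c$, the level $H^{-1}(E)$ has a component lying over a punctured disk about $q=0$. Regularizing collisions compactifies it to a manifold $M_E\cong\mathbb{RP}^3$.

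A *retrograde orbit* is a periodic orbit in this component whose projection $t\mapsto q(t)$ is a smoothly embedded circle going counterclockwise around the origin. Birkhoff [Bi] constructed one for every $E<E_c$; see also [FvK, Chapter 8].

A *2-disk* for a knot $P\subset\mathbb{RP}^3$ is an immersed closed disk whose interior is embedded in the complement of $P$ and whose boundary covers $P$ twice. If one exists, $P$ is *2-unknotted*. A surface bounded by periodic orbits is a *global surface of section* if its interior is transverse to the flow and every other orbit meets it infinitely often in both time directions.

**Theorem A** (Liu–Salomão [LS2, Theorem 2.1]). *Let $E<E_c$, and let $P\subset M_E$ be a retrograde orbit.*

1. *There is a smooth fibration $\Phi:M_E\setminus P\to S^1$ such that the closure of each fibre is a 2-disk for $P$ and a global surface of section.*
2. *Let $Q$ be the periodic orbit given by any fixed point of the first return map to such a disk. Then $P\cup Q$ is a Hopf link: $Q$ is 2-unknotted, and the lifts of $P$ and $Q$ to $S^3$ have linking number $1$. Moreover, $P\cup Q$ binds an open book whose pages are annulus-like global surfaces of section.*

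Part 1 settles Birkhoff's conjecture [Bi, p. 328] for Hill's problem.

### Previous work

Hofer, Wysocki and Zehnder [HWZ] showed that strictly convex energy surfaces in $\mathbb R^4$ are dynamically convex and carry disk-like global surfaces of section. Albers, Fish, Frauenfelder, Hofer and van Koert [AFFHK] applied this to the restricted three-body problem. Work of Hryniewicz [H1], Hryniewicz–Salomão [HS] and Hryniewicz–Salomão–Wysocki [HSW] reduces statements like Theorem A to convexity. For Hill's problem, Lee [L] proved fibrewise convexity, which is not what this reduction requires.

Liu and Salomão [LS2] found a symplectic shear that makes the Levi-Civita energy surface strictly convex for all $E\le E_c$. Their verification [LS2, Section 5] starts from a curvature criterion proved in [LS1]. It then uses four lemmas, a reduction to the critical energy and a blow-up of the singular point. It also needs positivity checks for a series of polynomials, with coefficients of up to seven digits. Their later paper [LS3] quotes this convexity result, and I know of no other proof of it or of Theorem A.

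### What is new

The main contribution is a short proof of the convexity theorem [LS2, Proposition 2.6], in the stronger form of an explicit convex defining function (Theorem B). We keep the shear of Liu and Salomão but use none of their lemmas. Two observations replace the computation.

- The energy surface has the form $|W|=f$, and the energy enters only through components of $W$ that are linear. It therefore disappears from the second derivatives of $W$ and $f$.
- By Cauchy–Schwarz, convexity of $|W|-f$ follows from a comparison of those second derivatives. This comes down to one polynomial identity in one variable and the values of a quadratic at the four corners of a square.

Sections 2 and 3 contain this argument and use only calculus. Section 4 deduces part 1 of Theorem A from the general theorems of [HWZ] and [HS], as in [LS2]. Section 5 proves part 2 from [H1] and an elementary averaging argument, so the existence theorem for annuli in [HSW] is not needed.

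The paper [LS2] also constructs foliations at energies slightly above $E_c$. Theorem B supplies the convexity of the critical level on which that construction rests. We do not revisit its other steps.

## 2. The energy surface as $|W|=f$

Let $E\le E_c$, and put $\varepsilon=-2E-9\ge0$. For $(x,y)\in\mathbb C^2$ with $x\ne0$, set
$$q=x^2,\qquad p=\frac{y+\frac i3\bar x^3}{\bar x}.$$
Then $p\cdot dq=2\,y\cdot dx+\frac16\,d(\operatorname{Im}x^4)$, so this map is symplectic up to the factor $2$. It identifies $(x,y)$ with $-(x,y)$. Up to linear rescaling, it is the Levi-Civita map composed with the shear of [LS2].

Write $s=|x|$, and define
$$A(x)=\tfrac43(-x_2^3,\,x_1^3),\qquad g(x)=2\sqrt3\,s\,x_1x_2,\qquad f(x)=\sqrt3\,(1-s^2)\sqrt{2+s^2}.$$
Since $i(s^2x+\frac13\bar x^3)=A(x)$, we have $p+iq=(y+A)/\bar x$. Also $q_1^2=s^4-4x_1^2x_2^2$. Therefore
$$2s^2(H-E)=|y+A|^2+12s^2x_1^2x_2^2+\varepsilon s^2-(6-9s^2+3s^6).$$
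The last bracket equals $f^2$. So the regularized Hamiltonian $K=s^2(H-E)$ is the polynomial
$$K=\tfrac12\big(|W|^2-f^2\big),\qquad W(x,y)=\big(y+A(x),\ g(x),\ \sqrt\varepsilon\,x\big)\in\mathbb R^5. \tag{1}$$
On the cylinder $\{|x|\le1\}\subset\mathbb R^4$ we have $f\ge0$. There we put
$$\Psi=|W|-f,\qquad S=\{\Psi=0\}=\{K=0,\ |x|\le1\}.$$

A point of $S$ with $|x|=1$ must have $W=0$. If $E<E_c$, there is no such point. If $E=E_c$, there are four, and they are the lifts of the two equilibria. We call the points of $S$ with $|x|<1$ *regular*.

**Theorem B.** *For every $E\le E_c$, the function $\Psi$ is convex on $\{|x|\le1\}$. The set $S$ bounds a compact convex body with $0$ in its interior. At each regular point, $S$ is smooth, is transverse to the radial direction, and has positive definite second fundamental form.*

In particular, for $E<E_c$ the set $S$ is a smooth sphere. It is the component of $K^{-1}(0)$ over the bounded Hill region, and $M_E=S/\{\pm1\}$.

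## 3. Proof of Theorem B

The function $g$ is homogeneous of degree $3$ and smooth away from $0$. So it is $C^2$, and its second derivatives vanish at $0$.

**Lemma 1.** *Let $|x|<1$ and $\xi\in\mathbb R^2\setminus\{0\}$, and let primes denote derivatives along $t\mapsto x+t\xi$ at $t=0$. Put $m=|g''|$ if $gg''<0$, and $m=0$ otherwise. Then*
$$-f''>\sqrt{|A''|^2+m^2}.$$

*Proof.* We may assume $|\xi|=1$. At $x=0$ the right side vanishes and $-f''=3\sqrt{3/2}$. So let $x=se$ with $0<s<1$ and $|e|=1$. Put
$$u=e\cdot\xi,\qquad a=2e_1e_2,\qquad b=2\xi_1\xi_2.$$
These three numbers lie in $[-1,1]$, and $s'=u$, $s''=(1-u^2)/s$. We show that
$$-f''\ >\ s\sqrt{64u^2+32}\ \ge\ \sqrt{|A''|^2+m^2}. \tag{2}$$

*The first inequality.* With $r=s^2$, the radial derivatives of $f$ satisfy
$$-\frac{f_s}{s}=\frac{3\sqrt3\,(1+r)}{\sqrt{2+r}}>3(1+r)>6s,\qquad
-f_{ss}=\frac{6\sqrt3\,(1+3r+r^2)}{(2+r)^{3/2}}>10s.$$
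The last bound follows, after squaring, from the identity
$$27(1+3r+r^2)^2-25r(2+r)^3=(1-r)^2(27+16r+2r^2).$$
Hence
$$-f''=-f_{ss}u^2-\frac{f_s}{s}(1-u^2)>s(6+4u^2).$$
This suffices, because $(6+4u^2)^2=64u^2+32+4(2u^2-1)^2$.

*The second inequality.* We have $A''=8s(-e_2\xi_2^2,\ e_1\xi_1^2)$. Since $\xi_j^4=\xi_j^2-b^2/4$ and $e_1^2\xi_1^2+e_2^2\xi_2^2=u^2-ab/2$, it follows that
$$|A''|^2=s^2\big(64u^2-32ab-16b^2\big). \tag{3}$$
If $m=0$ we are done, because $-32ab-16b^2\le16a^2\le16$.

Now suppose $gg''<0$. The product rule and the identity $2u(e_1\xi_2+e_2\xi_1)=a+b$ give
$$g''=\sqrt3\,s\big[a(1-u^2)+4u(e_1\xi_2+e_2\xi_1)+2b\big]=\sqrt3\,s\big[(3-u^2)a+4b\big].$$
Since $g=\sqrt3\,s^3a$, the last bracket has the sign opposite to $a$. As $3-u^2\ge2$, this gives
$$0<m\le\sqrt3\,s\,\big(4|b|-2|a|\big).$$
Squaring and adding (3), we obtain
$$|A''|^2+m^2\le s^2\big(64u^2+12a^2-16|a||b|+32b^2\big).$$
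The quadratic $12\alpha^2-16\alpha\beta+32\beta^2$ is convex. At the corners of $[0,1]^2$ it takes the values $0$, $12$, $32$ and $28$, so it is at most $32$ on that square. This proves (2). ∎

*Proof of Theorem B.* Consider a point with $|x|<1$ and $W\ne0$. There $\Psi$ is smooth, because $|W|^2$ is a polynomial. Along a line with direction $(\xi,\eta)\ne0$,
$$\Psi''=\frac{|W'|^2-(|W|')^2}{|W|}+\frac{W\cdot W''}{|W|}-f''. \tag{4}$$
The first term is nonnegative by Cauchy–Schwarz.

If $\xi\ne0$, then $W''=(A'',g'',0)$. Using Cauchy–Schwarz again,
$$W\cdot W''\ \ge\ -|y+A|\,|A''|-|g|\,m\ \ge\ -|W|\sqrt{|A''|^2+m^2}.$$
So $\Psi''>0$ by Lemma 1.

If $\xi=0$, then (4) reads $\Psi''=\big(|\eta|^2-(\Psi')^2\big)/|W|$. This is nonnegative, and it is positive when $\Psi'=0$.

Thus the Hessian of $\Psi$ is positive semidefinite, and it is positive definite on $\ker d\Psi$.

The zeros of $W$ lie on the two curves $\{x_1x_2=0,\ y=-A(x)\}$. A generic segment in $\{|x|<1\}$ misses these curves, so $\Psi$ is convex on it. By continuity, $\Psi$ is convex on $\{|x|\le1\}$.

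The set $\{\Psi\le0\}$ is therefore convex. It is compact because $|y|\le|A|+f$ on it. Points with $\Psi<0$ have $|x|<1$, so they are interior points. The origin is one of them, since $\Psi(0)=-\sqrt6$.

At a regular point $z\in S$ we have $|W|=f>0$, so $\Psi$ is smooth there. Convexity gives
$$d\Psi(z)\,z\ \ge\ \Psi(z)-\Psi(0)=\sqrt6.$$
Hence $S$ is the boundary of $\{\Psi\le0\}$, and it is smooth and radially transverse at $z$. Its second fundamental form at $z$ is a positive multiple of the Hessian of $\Psi$ on $\ker d\Psi$, which is positive definite. ∎

## 4. The disk

From now on $E<E_c$ and $M=M_E$. By Theorem B, the form $\lambda=\frac12(y\cdot dx-x\cdot dy)$ restricts to a contact form on $S$ that defines the standard contact structure. Its Reeb field $R$ is a positive multiple of the Hamiltonian field $X$ of $K$. Both descend to $M$. We orient $S$ and $M$ by $\lambda\wedge d\lambda$, and orbits by the flow.

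The *self-linking number* $\operatorname{sl}(\gamma)$ of a simple periodic orbit $\gamma\subset S$ is its linking number with its push-off along a nowhere vanishing global section of $\ker\lambda\cong TS/\mathbb RX$.

If $P\subset M$ is 2-unknotted, its preimage $\tilde P\subset S$ is a knot, and the rational self-linking number of $P$ equals $\frac12\operatorname{sl}(\tilde P)$. Indeed, that number is defined as one quarter of the intersection number of a 2-disk with the push-off of its boundary. This push-off has two lifts to $S$, each contributing $\operatorname{sl}(\tilde P)$.

A contact form on $S^3$ or $\mathbb{RP}^3$ is *dynamically convex* if every contractible periodic orbit has Conley–Zehnder index at least $3$. On $S^3$ this means that every periodic orbit has transverse rotation number $\rho>1$ in a global frame of the contact structure.

We use four published general results.

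- **(F1)** [HWZ, Theorem 3.4]. On a smooth compact hypersurface in $\mathbb R^4$ that encloses $0$ and has positive definite second fundamental form, $\lambda$ is dynamically convex.
- **(F2)** [HS, Corollary 1.8]. For a dynamically convex contact form on $\mathbb{RP}^3$, every 2-unknotted periodic orbit with self-linking number $-\frac12$ binds a rational open book whose pages are 2-disks and global surfaces of section.
- **(F3)** [H1, Theorem 1.8]. For a dynamically convex contact form on $S^3$, take any fixed point of the first return map to the interior of a disk-like global surface of section. Its orbit has self-linking number $-1$ and also bounds a disk-like global surface of section.
- **(F4)** [Be]. A transverse unknot in the standard contact $S^3$ has $\operatorname{sl}\le-1$.

The next lemma is known (see [HS, §1.3.1]). We include a proof for completeness.

**Lemma 2.** *A retrograde orbit $P$ is 2-unknotted, and $\operatorname{sl}(\tilde P)=-1$.*

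*Proof.* Use the coordinates $(x,v)$, where $v=y+A(x)$. Then
$$K=\tfrac12|v|^2+V(x),\qquad V=\tfrac12(g^2+\varepsilon s^2-f^2).$$
For $0<s<1$ we have $x\cdot\nabla V=3g^2+\varepsilon s^2-sff_s>0$. So $S$ is star-shaped in these coordinates too, and $\Omega=\{|x|<1,\ V<0\}$ is a star-shaped disk with $\Omega=-\Omega$.

An oriented embedded circle $c\subset\Omega$ has the tangent lift
$$\ell(c)=\Big(c,\ \sqrt{-2V(c)}\ \dot c/|\dot c|\Big)\subset S.$$
Along $X$ we have $\dot x=v$. Hence $\tilde P=\ell(c)$, where $c=-c$ is the preimage of the curve $q(t)$ under squaring. It is an embedded circle around $0$.

The vector field $Z=(iv,\,i\nabla V)$ is tangent to $S$, and it is everywhere independent of $X$. Where $v\ne0$, this is seen from the first components. Where $v=0$, we have $X=(0,-\nabla V)$ and $\nabla V\ne0$.

The push-off of $\tilde P$ along $Z$ projects to a curve $c^+$ parallel to $c$ and disjoint from it. Rotating $v$ through a small angle deforms this push-off to $\ell(c^+)$ without changing its projection. Thus
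$$\operatorname{sl}(\tilde P)=\operatorname{lk}\big(\ell(c),\ell(c^+)\big).$$

Move the curve $q(t)$ to a round circle about $0$ by an isotopy of the punctured disk $(\Omega\setminus\{0\})/\{\pm1\}$. This lifts to an isotopy that commutes with $-1$ and makes $c$ round. Then move $c^+$, in the complement of $c$, to a concentric circle.

After radial projection to the unit sphere, the two tangent lifts now have the form
$$t\mapsto e^{it}\big(\cos\psi(t),\ \pm i\sin\psi(t)\big).$$
They have the same sign, and their functions $\psi:\mathbb R\to(0,\pi/2)$ are $\pi$-periodic with disjoint graphs. Deforming each $\psi$ linearly to the constant $\psi(0)$ gives two distinct Hopf circles.

So $\tilde P$ is an unknot with $\operatorname{sl}(\tilde P)=\pm1$, and (F4) forces the value $-1$. The knot $\ell(c)$ stayed invariant under $-1$ throughout. Hence $P$ is isotopic to a projective line, for which the image of a great hemisphere is a 2-disk. ∎

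*Proof of Theorem A, part 1.* By Theorem B and (F1), $\lambda$ is dynamically convex on $S$. Contractible periodic orbits in $M$ lift to periodic orbits in $S$ with the same index, so $\lambda$ is dynamically convex on $M$. By Lemma 2, (F2) applies to $P$. ∎

## 5. The annulus

We prove part 2 by the averaging method of Schwartzman [S] and Fried [F]; see [H2] for a general treatment.

**Step 1: two disks in $S$.** The fibration $\Phi$ identifies $\pi_1(M\setminus P)$ with $\mathbb Z$. The double cover $S\setminus\tilde P$ is connected, so it is the pull-back by $\Phi$ of the connected double cover of $S^1$. The given page therefore lifts to two embedded disks $\pm D_1$ with boundary $\tilde P$, and every other orbit crosses them alternately. In particular, $D_1$ is a global surface of section.

The orbit $Q$ meets the page once. So its preimage $\tilde Q$ is a single orbit that meets $D_1$ once. By (F3), $\operatorname{sl}(\tilde Q)=-1$, and $\tilde Q$ bounds a disk-like global surface of section $D_2$.

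Orient each $D_j$ by $d\lambda$. The flow then crosses $D_j$ positively, and by Stokes' theorem $\partial D_j$ is oriented by the flow. Hence $\operatorname{lk}(\tilde P,\tilde Q)=1$.

**Step 2: an angle that grows along every orbit.** Both $P$ and $Q$ have connected preimage, so both represent the nonzero class of $H_1(M)=\mathbb Z/2$. The oriented link $L=P\cup Q$ is therefore null-homologous. It follows that $L$ is the regular zero set of a smooth map $M\to\mathbb C$ whose argument $\theta$ gains $2\pi$ around each positive meridian.

Blow up $M$ along $L$: use polar coordinates to replace each point of $L$ by its circle of normal directions. The result is a compact manifold $N$ bounded by two tori. The Reeb flow $\varphi^t$ extends smoothly to $N$ and acts on $\partial N$ by its linearization. The map $\theta$ also extends smoothly, with positive derivative along each normal circle.

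Let $\Delta_t(z)$ be the change of $\theta$ along the orbit of $z$ during $[0,t]$. We claim that
$$\Delta_t(z)\to+\infty\quad\text{as }t\to+\infty,\qquad\text{for every }z\in N. \tag{5}$$

Pass to the double cover, and let $\theta_j$ be an angle function of the same kind for the knot $\partial D_j\subset S$. The difference $\theta-\theta_1-\theta_2$ has degree zero on both meridians, and these generate the first homology of the link complement in $S$. So this difference has a bounded real-valued branch. It suffices to show that each $\theta_j$ tends to $+\infty$ along every orbit. There are two cases.

- *The orbit does not lie over $\partial D_j$.* Then it crosses $D_j$ infinitely often, always positively. On the complement of $D_j$, the angle $\theta_j$ has a bounded branch. So the change of $\theta_j$ is $2\pi$ times the number of crossings, up to a bounded error.
- *The orbit lies over $\partial D_j$.* Then it is an orbit of the linearized flow, and it turns on average $\rho>1$ times per period relative to a global frame. Along that frame $\theta_j$ changes by $2\pi\operatorname{sl}(\partial D_j)=-2\pi$ per period. So $\theta_j$ gains on average $2\pi(\rho-1)>0$ per period.

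This proves (5).

**Step 3: averaging.** By (5) and compactness, there is $\tau>0$ such that every $z\in N$ satisfies $\Delta_t(z)>1$ for some $t\in(0,\tau]$. Concatenating such orbit segments gives $\Delta_T\ge T/\tau-C$ on $N$, with $C$ independent of $T$. Fix $T$ so large that $\Delta_T>0$ on $N$, and define
$$\Theta=\theta+\frac1T\int_0^T\Delta_t\,dt\ :\ N\to\mathbb R/2\pi\mathbb Z.$$
Then
$$d\Theta=\frac1T\int_0^T(\varphi^t)^*d\theta\,dt,\qquad d\Theta(R)=\frac{\Delta_T}{T}>0.$$
Since $R$ is tangent to $\partial N$, both $\Theta$ and its restriction to $\partial N$ are submersions. So $\Theta$ is a fibration. Every orbit crosses every fibre transversely, and does so infinitely often in both time directions.

The flow maps normal circles to normal circles and preserves their orientation. So $d\Theta$, like $d\theta$, is positive on each normal circle and has integral $2\pi$ over it. Each fibre therefore meets each normal circle exactly once, transversely. It thus projects to an embedded compact surface in $M$ with boundary $P\cup Q$. These surfaces are the pages of an open book, and they are global surfaces of section.

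**Step 4: the pages are annuli.** The orbit $Q$ is a section of $\Phi$. So $\Phi$ presents $M\setminus L$ as a bundle over $S^1$ whose fibre is a once-punctured open disk. The monodromy preserves the orientation and the puncture, so $\pi_1(N)=\mathbb Z^2$.

The map $\Theta_*:\pi_1(N)\to\mathbb Z$ is onto, because a meridian maps to $1$. Hence the fibres of $\Theta$ are connected and have fundamental group $\ker\Theta_*\cong\mathbb Z$. They are compact and orientable, so they are annuli.

Finally, such an annulus gives an isotopy of unoriented knots from $P$ to $Q$. So $Q$ is 2-unknotted by Lemma 2. This completes the proof of Theorem A. ∎
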